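# Extended Chern-Simons Supergravity: reduction for every N, rigidity of the kink potential and BPS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N$ we construct an $(N,N)$ supersymmetric extension, with gauged $SO(N)$, of the Kaluza-Klein reduced gravitational Chern-Simons term. For $N\ge3$ we classify all $SO(N)$ dilaton supergravities with standard supertorsion and no four-fermion terms. Their potential is at most cubic, and with $O(N)$ symmetry the Chern-Simons potential is the only nonlinear one. We count the Killing spinors of all bosonic solutions. The kink is half-BPS for every $N$, and for $N\geq2$ every geometry with nowhere negative Killing norm admits a BPS embedding. Finally, we show that the model oxidizes off-shell to $N$-extended conformal supergravity in D=3. For $N=1$ this identifies two theories that had been considered different.

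## 1 Introduction

The gravitational Chern-Simons (CS) term in three dimensions [2],

$$S_{\rm CS}=\frac1{4\pi^2}\int d^3x\,\epsilon^{\mu\nu\lambda}\Big(\tfrac12\Gamma^\rho_{\mu\sigma}\partial_\nu\Gamma^\sigma_{\lambda\rho}+\tfrac13\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\tau}\Gamma^\tau_{\lambda\rho}\Big),\tag{1.1}$$

is conformally invariant. A metric with a spacelike Killing vector $\partial_r$ may therefore be taken in the form $ds_3^2=ds^2-(dr+a)^2$. Guralnik, Iorio, Jackiw and Pi [3] found that (1.1) then reduces to

$$S=-\frac1{8\pi^2}\int d^2x\sqrt{-g}\,(fR+f^3),\tag{1.2}$$

where $R$ is the 2D curvature and $f$ is dual to $da$.

The solutions of (1.2) are known globally [4]. They carry a mass $M$ and a charge $c$. With the dilaton $X=f$ as a coordinate they read

$$ds^2=2\,du\,dX+K\,du^2,\qquad K=\tfrac14(X^2-c)^2-2M,\qquad R=c-3X^2 .\tag{1.3}$$

In addition there are constant dilaton vacua at $X=0$ and $X=\pm\sqrt c$. The kink of [3] is the region $|X|<\sqrt c$ of the solution with $M=0$, $c>0$.

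Bergamin, Grumiller, Iorio and Nuñez [1] obtained a $(1,1)$ supergravity (SUGRA) extension of (1.2) as a graded Poisson Sigma Model (gPSM) with prepotential $X^2-Y$, and showed that the kink is BPS. They also reduced the 3D supersymmetric CS term of Deser and Kay [5], concluded that it gives a different theory, and left that theory open. Bergamin [6] later extended the BPS property to all stable kinks of 2D dilaton gravity.

With little supersymmetry (SUSY) the potential of (1.2) is not special. In $(1,1)$ dilaton SUGRA the prepotential is an arbitrary function [7, 8]. In the $(2,2)$ theory it is an arbitrary holomorphic function [9, 10], a freedom recently used in [11]. Ref. [8] indicates an extension of its method to higher $N$, with minimal field content. The models with gauged $SO(N)$, $N\ge3$, that we are aware of are those of Jackiw-Teitelboim type, such as the $OSp(N|2)$ BF theory [12], whose potential is linear.

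Here we go beyond these results in three ways.

1. We extend (1.2) to a gauged $(N,N)$ SUGRA for every $N$, and classify all models of its type for $N\ge3$. The free function disappears, and the kink potential is singled out.
2. We determine the exact number of Killing spinors of every bosonic solution.
3. We prove that the model is the Kaluza-Klein reduction of 3D conformal SUGRA, for every $N$. In particular the two theories of [1] coincide.

Sections 2, 3 and 4 treat these points in turn, and Section 5 concludes. Appendix A fixes conventions. Appendix B solves the Jacobi identities.

## 2 Construction of the extended 2D SUGRA model

### 2.1 The multiplet

A gPSM [13, 8] assigns a gauge field to each coordinate of a Poisson supermanifold. We use the following pairs, with $i,j=1,\dots,N$.

| Coordinate | Gauge field |
|---|---|
| dilaton $X$ | spin connection $\omega$ |
| torsion multipliers $\Pi^\pm$ | Zweibein $e_\pm$ |
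| charge $Y$ | $U(1)$ field $A=a/2$ |
| R-charges $T_{ij}=-T_{ji}$ | $SO(N)$ field $B_{ij}$ |
| dilatini $\chi^\pm_i$ (odd) | gravitini $\psi_{\pm i}$ |

The line element is $ds^2=16\,e_+e_-$. We impose two conditions on the bracket.

**(i)** $X$ and $T$ generate Lorentz and $SO(N)$ transformations, and $Y$ is central:

$$\begin{aligned}
&\{X,\chi^\pm_i\}=\pm\tfrac12\chi_i^\pm,\qquad \{X,\Pi^\pm\}=\pm\Pi^\pm,\qquad \{T_{ij},\chi^\pm_k\}=\tfrac12(\delta_{jk}\chi^\pm_i-\delta_{ik}\chi^\pm_j),\\
&\{T_{ij},T_{kl}\}=\tfrac12(\delta_{jk}T_{il}-\delta_{ik}T_{jl}+\delta_{jl}T_{ki}-\delta_{il}T_{kj}).
\end{aligned}\tag{2.1}$$

All other brackets of $X,T,Y$ vanish.

**(ii)** The dilatini obey

$$\{\chi^\pm_i,\chi^\pm_j\}=\delta_{ij}\Pi^\pm,\qquad \{\chi^+_i,\chi^-_j\}=U_{ij}(X,T,Y),\tag{2.2}$$

with a smooth matrix $U$, the prepotential.

Condition (ii) gives the standard supertorsion constraint and excludes couplings $\psi\psi\chi\chi$ from the first order action. For $N=1,2$ these are the torsion-free models of [1, 10]. The Jacobi identities determine all remaining brackets from $U$ (Appendix B).

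### 2.2 gPSM supersymmetrization: the action

The prepotential that extends (1.2) is

$$\boxed{\,U=X^2-Y-2XT+2T^2-\tfrac12\,{\rm tr}\,T^2\,}\tag{2.3}$$

where scalars multiply the unit matrix. With $c:=Y+\frac12{\rm tr}\,T^2$, the remaining brackets are $\{\Pi^\pm,\chi^\pm\}=0$ and

$$\begin{aligned}
\{\Pi^+,\chi^-\}&=-2(X+T)\chi^+,\qquad \{\Pi^-,\chi^+\}=2(X-T)\chi^-,\\
\{\Pi^+,\Pi^-\}&=-4X(X^2-c)+2\chi^+\!\cdot\chi^- .
\end{aligned}\tag{2.4}$$

Appendix B verifies that this is a Poisson structure for every $N\ge1$. The gPSM action (A.1) becomes

$$\begin{aligned}
S_N=\int\Big[&X\,d\omega+Y\,dA+T_{ij}(dB+B\wedge B)_{ij}\\
&+\sum_\pm\Big(\Pi^\pm\big(De_\pm-\tfrac12\psi_{\pm i}\wedge\psi_{\pm i}\big)+D\psi_\pm\cdot\chi^\pm\Big)-\psi_{+i}\wedge\psi_{-j}\,U_{ij}\\
&-2e_+\wedge\psi_-\cdot(X+T)\chi^++2e_-\wedge\psi_+\cdot(X-T)\chi^-\\
&+e_+\wedge e_-\big(2\chi^+\!\cdot\chi^--4X(X^2-c)\big)\Big],
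\end{aligned}\tag{2.5}$$

where $De_\pm=de_\pm\pm\omega\wedge e_\pm$ and $D\psi_\pm=d\psi_\pm+(\pm\frac12\omega+B)\wedge\psi_\pm$.

It has $2N$ local supersymmetries (A.2). Writing $U'=\partial_XU=2(X-T)$ and denoting transposition by $t$, they include

$$\begin{aligned}
\delta e_\pm&=\varepsilon_\pm\cdot\psi_\pm, & \delta A&=\psi_+\cdot\varepsilon_-+\psi_-\cdot\varepsilon_+,\\
\delta\psi_+&=D\varepsilon_+-e_+U'\varepsilon_-, & \delta\psi_-&=D\varepsilon_-+e_-U'^{\,t}\varepsilon_+,\\
\delta\chi^+&=\Pi^+\varepsilon_++U\varepsilon_-, & \delta\chi^-&=U^t\varepsilon_++\Pi^-\varepsilon_- .
\end{aligned}\tag{2.6}$$

Set the fermions to zero and put $\tilde B=B+TA$. Up to a total derivative,

$$Y\,dA+T_{ij}(dB+B\wedge B)_{ij}=c\,dA+T_{ij}(d\tilde B+\tilde B\wedge\tilde B)_{ij}.$$

The bosonic action is thus the first order form [4] of (1.2), with $c$ as the $U(1)$ charge, plus a decoupled $SO(N)$ BF term.

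For $N=1$ we have $U=X^2-Y$, which is the model of [1] with $\Pi^\pm=2\sqrt2X^{\pm\pm}$, up to sign and reality conventions. For $N=2$ we have $U=(X-T)^2-Y$, a member of the family in [10].

### 2.3 Other supersymmetrizations: rigidity

For even $N$ let $\check T_{ij}=\partial\,{\rm Pf}\,T/\partial T_{ij}$, where ${\rm Pf}$ is the Pfaffian. The following statement is proved in Appendix B.

*Let $N\ge3$. Brackets obeying (i) and (ii) can be completed to a Poisson structure if and only if*

$$U=a_2\big(X^2-2XT+2T^2-\tfrac12{\rm tr}\,T^2\big)+a_1(X-T)+a_0+\kappa\check T,\tag{2.7}$$

*where the four coefficients depend only on $Y$, and $\kappa=0$ for odd $N$. The completion is unique.*

The bosonic potential is proportional to ${\rm tr}(UU^t)'$. Fix the value of $Y$.

If $a_2=0$, the potential is linear in $X$ or zero.

If $a_2\neq0$, a rescaling of $\chi^-$ and $\Pi^-$ and a shift of $X$ give $a_2=1$, $a_1=0$. The potential is then proportional to

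$$X^3-cX-\kappa\,{\rm Pf}\,T,\qquad c=\tfrac12{\rm tr}\,T^2-a_0 .\tag{2.8}$$

Since $\check T$ is a pseudotensor, $O(N)$ invariance requires $\kappa=0$. Hence, *for $N\geq3$, the reduced CS term is the only $O(N)$ invariant model of this class whose potential is nonlinear in the dilaton.* In the main text we take $U$ as in (2.3) from now on.

## 3 SUSY of the solutions

### 3.1 All bosonic solutions

For vanishing fermions the equations of motion are

$$\begin{aligned}
&dX=e_-\Pi^--e_+\Pi^+,\qquad d\Pi^\pm\mp\omega\Pi^\pm=\pm4X(X^2-c)\,e_\mp,\\
&dY=0,\qquad dT+[B,T]=0,\qquad De_\pm=0,\\
&d\omega=4(3X^2-c)\,e_+\wedge e_-,\qquad dA=-4X\,e_+\wedge e_-,\qquad dB+B\wedge B=4XT\,e_+\wedge e_- .
\end{aligned}\tag{3.1}$$

They imply that the eigenvalues of $T$, the charge $c$ and the mass

$$M=\tfrac18\big[(X^2-c)^2-\Pi^+\Pi^-\big]\tag{3.2}$$

are constant. The eigenvalues have the form $\pm iq$ with $q\ge0$. Let $n_q$ be the number of eigenvalues of modulus $q$. Then $\sum_qn_q=N$, and $n_q$ is even for $q>0$.

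Where $\Pi^-\ne0$ the form $8e_+/\Pi^-$ is closed, and we call it $du$. Solving the first equation for $e_-$ gives (1.3) with $K=\Pi^+\Pi^-/4$. Patches with $\Pi^+\neq0$ are treated in the same way. If $X$ is constant and the metric is nondegenerate, then $\Pi^\pm=0$ and $X(X^2-c)=0$.

Conversely, any solution of (1.2) can be given arbitrary R-charges. One takes $T$ constant, $Y=c-\frac12{\rm tr}\,T^2$ and $B=-TA$.

### 3.2 Counting Killing spinors

Write the fermionic variations in (2.6) as $\delta\psi=\nabla\varepsilon$ and $\delta\chi=G\varepsilon$, where

$$G=\begin{pmatrix}\Pi^+&U\\U^t&\Pi^-\end{pmatrix}.\tag{3.3}$$

A Killing spinor obeys $\nabla\varepsilon=0=G\varepsilon$. The relation between SUSY and degeneracy of $G$ is known from the $(1,1)$ and $(2,2)$ theories [14, 10]. We need the exact count.

The connection dual to $\nabla$ is

$$(\nabla^*\chi)^+=\big(d-\tfrac12\omega+B\big)\chi^+-e_-U'\chi^-,\qquad(\nabla^*\chi)^-=\big(d+\tfrac12\omega+B\big)\chi^-+e_+U'^{\,t}\chi^+ .$$

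Insert (3.1) and use $(UU^t)'=4X(X^2-c)$. For every $\varepsilon$ one finds

$$\nabla^*(G\varepsilon)=G\nabla\varepsilon,\qquad(\nabla^2\varepsilon)_\pm=\pm2\,e_+\wedge e_-\,(G\varepsilon)^\mp .\tag{3.4}$$

The first identity shows that $\ker G$ has constant dimension and is preserved by parallel transport. The second shows that $\nabla$ is flat on it. On a simply connected world sheet, which may contain horizons, the number of Killing spinors is therefore

$$\nu=\dim\ker G .\tag{3.5}$$

On an eigenvector of $T$ with eigenvalue $\pm iq$, the matrix $U$ acts as

$$U_q=X^2-c-2q^2\mp2iqX,\qquad |U_q|^2=(X^2-c)^2+4q^2(c+q^2).\tag{3.6}$$

So $G$ splits into $N$ blocks of size $2\times2$. By (3.2) their determinants are

$$\Pi^+\Pi^--|U_q|^2=-4\big[2M+q^2(c+q^2)\big].\tag{3.7}$$

If $X$ is not constant, then $\Pi^+$ or $\Pi^-$ is nonzero somewhere, and each singular block has nullity one. If $X$ is constant, a block has nullity two when $U_q=0$ and is invertible otherwise. Moreover,

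$$U_q=0\iff qX=0\ \text{ and }\ X^2=c+2q^2 .$$

This gives the complete answer.

| Solution | Number $\nu$ of Killing spinors, out of $2N$ |
|---|---|
| $X$ not constant | sum of $n_q$ over all $q\geq0$ with $2M+q^2(c+q^2)=0$ |
| $X=\pm\sqrt c$, $c>0$ ($AdS_2$) | $2n_0$ |
| $X=0$, $c\le0$ ($AdS_2$, flat for $c=0$) | $2n_q$ with $q=\sqrt{-c/2}$ |
| $X=0$, $c>0$ ($dS_2$) | $0$ |

### 3.3 The BPS kink and the BPS black hole

**The extremality bound.** The Killing norm in (1.3) has a zero if and only if $M\ge M_*(c)$, where

$$M_*(c)=\begin{cases}0,&c\ge0,\\ c^2/8,&c\le0 .\end{cases}\tag{3.8}$$

The BPS mass $-\frac12q^2(c+q^2)$ takes exactly the values in $(-\infty,M_*(c)]$ as $q$ runs over $[0,\infty)$. We conclude:

*For every $N\ge2$, the geometry (1.3) is supersymmetric for suitable R-charges if and only if $K\ge0$ for all $X$. For even $N$ it can then be made half-BPS.*

For the last assertion take $T^2=-q^2$. In the $N=1$ theory only $q=0$ is available, so only $M=0$ is BPS. A BPS solution with non-constant dilaton has a horizon precisely when $M=M_*(c)$.

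**The kink.** For $c\geq0$ this means $M=0$ and $q=0$, so $\nu=n_0$. With $T=0$ the kink preserves $N$ of the $2N$ supersymmetries, and the two vacua that it connects preserve all $2N$.

This also sharpens the $N=1$ count. In [1] one Killing spinor of these vacua was found with a time independent Ansatz. By (3.5) there are two.

**The black hole.** For $c<0$ the horizon condition gives

$$M=\frac{c^2}8,\qquad q^2=-\frac c2,\qquad K=\tfrac14X^2(X^2-2c).\tag{3.9}$$

There is one extremal horizon, at $X=0$. Its near-horizon geometry is the $\mathbb Z_2$ symmetric $AdS_2$ vacuum with $R=c$.

In the model of [1] both this black hole and this vacuum break all SUSY. Here, for even $N$ and $T^2=c/2$, the black hole is half-BPS and the vacuum is maximally supersymmetric. For $N=2$ this is an instance of the general analysis in [10].

### 3.4 Hawking temperature

The metric depends only on $M$ and $c$. The temperature

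$$T_H=\frac1{4\pi}\big|X_h(X_h^2-c)\big|$$

of a horizon at $X_h$ is therefore that of [1], with $c=Y+\frac12{\rm tr}\,T^2$.

It vanishes for $X_h^2=c$ or $X_h=0$. These cases are the solutions of Section 3.3, together with the inner horizon of the solution $c>0$, $M=c^2/8$. The latter also has two horizons with $T_H\neq0$. Thus, for $N\ge2$, a solution with horizons admits a BPS embedding if and only if all of its horizons have zero temperature.

## 4 Three-dimensional perspective

$N$-extended conformal SUGRA in D=3 is the CS theory of $osp(N|4)$ [15, 16]; see [17] for the bosonic case. For invertible Dreibein, the Lorentz, special conformal and $S$-supersymmetry gauge fields can be eliminated by algebraic equations of motion. For $N=1$ the result is the Deser-Kay action [5, 15].

We now prove the following statement.

*Locally, wherever $\partial_r$ is spacelike, the $r$-independent sector of this theory is equivalent to (2.5). The equivalence consists of an algebraic gauge fixing and the elimination of auxiliary fields.*

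The tool is Dirac reduction to a transverse slice, as used for finite W-algebras [18].

### 4.1 Reduction and gauge fixing

Take even variables $z_\pm,p_\pm$ and odd variables $\theta_i$, with nonzero brackets $\{p_\pm,z_\pm\}=1$ and $\{\theta_i,\theta_j\}=\delta_{ij}$. Their quadratic monomials span $osp(N|4)$:

- $zz$ are translations and $pp$ are special conformal transformations;
- $zp$ are Lorentz transformations and the dilatation;
- $z\theta$ and $p\theta$ are $Q$- and $S$-supersymmetries;
- $\theta\theta$ span $so(N)$.

For an $r$-independent connection $\mathcal A+\Phi\,dr$, the CS action is proportional to $\int\langle\Phi,d\mathcal A+\mathcal A\wedge\mathcal A\rangle$, up to a boundary term. This is the gPSM (A.1) for the linear bracket of the coordinates $[m]:=\langle\Phi,m\rangle$, where $m$ runs over the monomials.

We split these coordinates into

$$\begin{aligned}
&\Pi^\pm=[z_\pm z_\pm],\qquad W=[z_+z_-],\qquad X=\tfrac12\big([z_+p_+]-[z_-p_-]\big),\\
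&T_{ij}=\tfrac12[\theta_i\theta_j],\qquad\chi_i^\pm=[z_\pm\theta_i],
\end{aligned}\tag{4.1}$$

and three sets of constraints,

$$\begin{aligned}
k&:\quad[p_+p_+],\quad[p_-p_-],\quad[p_+p_-]-2,\\
s&:\quad s_i^\pm=[p_\pm\theta_i],\\
l&:\quad[z_+p_-],\quad[z_-p_+],\quad[z_+p_+]+[z_-p_-].
\end{aligned}\tag{4.2}$$

The invariant form pairs $pp$ with $zz$, and $p\theta$ with $z\theta$. So the symmetric matrix $[p_\alpha p_\beta]$ is the $r$-component of the Dreibein, and $s$ is the $r$-component of the gravitino. The determinant of $[p_\alpha p_\beta]$ is negative exactly when $\partial_r$ is spacelike.

The slice $k=s=l=0$ is reached in three steps.

1. Lorentz and Weyl transformations act on $[p_\alpha p_\beta]$ by congruence. Since this matrix is indefinite, they can achieve $k=0$. This is the Kaluza-Klein Ansatz with unit radius.
2. $S$-supersymmetry leaves $k$ fixed. It shifts $s$ by twice its parameters, because now $\{s^+_i,s^-_j\}=2\delta_{ij}$ and $\{s^\pm_i,s^\pm_j\}=0$. We set $s=0$.
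3. Special conformal transformations leave $k$ and $s$ fixed. They shift $l$, because $\{k,l\}$ is now four times a permutation matrix. We set $l=0$.

All parameters are determined pointwise by $\Phi$. By gauge invariance they drop out of the action, so the conditions (4.2) may be imposed in it.

On the slice $\{k,k\}=0$, and the brackets between even and odd constraints vanish. Together with steps 2 and 3, this shows that the matrix $\{C_a,C_b\}$ of all constraints $C_a$ is invertible.

Now write the connection as $\mathcal A_m+\lambda^a_mC_a$, where $\mathcal A_m$ contains only the generators (4.1). The kinetic term of $\lambda^a$ vanishes on the slice, except for a total derivative from $[p_+p_-]=2$. Hence $\lambda^a$ is auxiliary, and its equation of motion is

$$\{\mathcal A_m+\lambda_m^aC_a,\,C_b\}=0 .\tag{4.3}$$

Substituting the unique solution turns the bracket in (A.1) into the Dirac bracket $\{\,,\}_D$. The reduced theory is therefore the gPSM of $\{\,,\}_D$.

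### 4.2 The Dirac bracket

$X$ and $T$ commute with the constraints on the slice, so they keep the brackets (2.1).

For $\zeta,\zeta'\in\{z_\pm,p_\pm\}$ one has

$$\{[\zeta\theta_i],[\zeta'\theta_j]\}=[\zeta\zeta']\,\delta_{ij}+2\{\zeta,\zeta'\}\,T_{ij}.$$

On the slice $[z_\pm p_\pm]=\pm X$, and so

$$\begin{aligned}
&\{\chi^+_i,s^+_j\}=(X-2T)_{ij},\qquad\{s^-_i,\chi^-_j\}=-(X-2T)_{ij},\\
&\{\chi^+_i,s^-_j\}=0,\qquad\{s_i^-,W\}=\chi^+_i .
\end{aligned}$$

The extension of $\chi^+$ that commutes with all constraints is therefore

$$\hat\chi^+=\chi^+-\tfrac12(X-2T)s^-+(\text{multiples of }k).$$

The last terms cancel the brackets with $l$. They play no further role, since the brackets of $k$ with $s$, $k$, $\chi^\pm$ and $W$ vanish on the slice. We obtain

$$\begin{aligned}
&\{\chi^+_i,\chi^+_j\}_D=\delta_{ij}\Pi^+,\qquad\{\chi^+_i,\chi^-_j\}_D=W\delta_{ij}+\tfrac12\big((X-2T)^2\big)_{ij},\\
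&\{\chi^+,W\}_D=-\tfrac12(X-2T)\chi^+ .
\end{aligned}\tag{4.4}$$

The brackets of $\chi^-$ follow by exchanging $+$ and $-$ in $z$ and $p$, which sends $X\to-X$.

Define

$$Y=\tfrac12X^2-\tfrac12{\rm tr}\,T^2-W .\tag{4.5}$$

From (2.1) we have $\{\chi^+,X\}=-\frac12\chi^+$ and $\{\chi^+,{\rm tr}\,T^2\}=-2T\chi^+$. With (4.4), it follows that $Y$ commutes with $\chi^+$, and likewise with $\chi^-$. It then commutes with $\Pi^\pm=\{\chi_1^\pm,\chi_1^\pm\}_D$, so it is central.

Replacing $W$ by $Y$ is a change of target space coordinates, under which the gauge fields transform as a covector. It turns the second bracket in (4.4) into (2.3). A Dirac bracket obeys the Jacobi identity, and the completion of (2.1) and (2.2) is unique. The reduced action is thus (2.5), as claimed.

The slice (4.2) is the Slodowy slice [19] through a spacelike translation. Hence (2.1)–(2.4) is a classical finite W-superalgebra of $osp(N|4)$.

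### 4.3 Consequences for N=1

Eliminating auxiliary fields in D=3 commutes with restricting to $r$-independent fields. The reduced Deser-Kay action and the gPSM of [1] therefore descend from the same BF action, and they are classically equivalent.

This contradicts the conclusion of Section 2.3 of [1]. There the two gravitino variations were found to differ by

$$\tfrac14F\,(i\gamma_m-a_m\gamma_*)\,\varepsilon,$$

in the notation of that paper. This equals $\frac i4F\,\Gamma_m\varepsilon$, where $\Gamma_m=\gamma_m+ia_m\gamma_*$ is the curved 3D Dirac matrix. It is an $S$-supersymmetry transformation. A transformation of this type must be added anyway to preserve $\psi_r=0$, so the difference does not distinguish the theories.

We have not traced the difference in the fermionic potential reported there. Our derivation does not use that second action.

## 5 Discussion and Conclusions

The matrix prepotential (2.3) extends the reduced CS term to an $(N,N)$ SUGRA for every $N$. We have obtained it in two independent ways: by solving the 2D Jacobi identities, and by reducing 3D conformal SUGRA. For $N\ge3$ the first route shows that, within the class (i), (ii), the only other models have a linear potential or contain the Pfaffian term of (2.7).

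For $N\ge2$ the solutions with non-constant dilaton fall into the following classes.

- $M<M_*(c)$: no horizon; BPS if some R-charge obeys $2M+q^2(c+q^2)=0$.
- $M=0$, $c\geq0$: the kink and its limit $c=0$, with $n_0$ Killing spinors.
- $M=c^2/8$, $c<0$: an extremal black hole, with $n_q$ Killing spinors, $q=\sqrt{-c/2}$.
- $M>M_*(c)$: non-extremal horizons; never BPS.

All results are classical. The classification does not cover models in which $U$ depends on the dilatini, or in which only a subgroup of $SO(N)$ is gauged. We have also left open whether the Pfaffian term has a 3D origin, and whether the lift to D=4 and D=11 discussed in [1] extends to nonzero R-charges.

## A Conventions

The bracket is even and graded antisymmetric. It obeys

$$\{f,gh\}=\{f,g\}h+(-1)^{|f||g|}g\{f,h\},\qquad\{f,\{g,h\}\}=\{\{f,g\},h\}+(-1)^{|f||g|}\{g,\{f,h\}\}.$$

Complex conjugation does not reverse the order of odd factors, so no factors of $i$ appear in the action. For 1-forms, $(\alpha\wedge\beta)_{01}=\alpha_0\beta_1-\alpha_1\beta_0$.

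We collect the gauge fields in

$$\mathcal A=A_IX^I=\omega X+e_+\Pi^++e_-\Pi^-+AY+B_{ij}T_{ij}+\psi_+\cdot\chi^++\psi_-\cdot\chi^-,$$

and similarly write $\hat\varepsilon=\varepsilon_IX^I$. The bracket acts only on the $X^I$. The action is

$$S=\int d^2x\,\Big[(\partial_0A_{1I}-\partial_1A_{0I})X^I+\{\mathcal A_0,\mathcal A_1\}\Big].\tag{A.1}$$

If the Jacobi identity holds, it is invariant [13, 8] under

$$\delta X^I=\{\hat\varepsilon,X^I\},\qquad\delta A_I=d\varepsilon_I+\{\mathcal A,\hat\varepsilon\}\overleftarrow{\partial}_I .\tag{A.2}$$

## B Solution of the Jacobi identities

Since $Y$ is central, we treat it as a parameter. We take the domain of $U$ to be connected. The identities containing $X$ or $T$ state that all brackets are Lorentz and $SO(N)$ covariant.

Define $\partial_{il}$ by $\partial_{il}T_{kj}=\delta_{ik}\delta_{lj}-\delta_{lk}\delta_{ij}$. For a function $h(X,T)$, eq. (2.1) gives

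$$\{\chi^\pm_i,h\}=\tfrac12\sum_l\chi^\pm_l\,(\partial_{il}\mp\delta_{il}\partial_X)\,h .\tag{B.1}$$

We also use the mirror map $\chi^+\leftrightarrow\chi^-$, $\Pi^+\leftrightarrow\Pi^-$, $X\to-X$. It preserves (i) and (ii) and replaces $U(X,T)$ by $U(-X,T)^t$.

### B.1 The remaining brackets

The identity for $(\chi^+_i,\chi^+_i,\chi^+_i)$ gives $\{\Pi^+,\chi^+_i\}=0$. The identity for $(\chi^+_i,\chi^+_k,\chi^-_j)$ reads

$$\{\chi_i^+,U_{kj}\}+\{\chi^+_k,U_{ij}\}=\delta_{ik}\{\Pi^+,\chi^-_j\}.\tag{B.2}$$

The coefficient of $\chi_l^+$ in $\{\Pi^+,\chi_j^-\}$ can be read off by setting $i=k=l$. Together with the mirror identity this gives

$$\{\Pi^+,\chi^-\}=-U'^{\,t}\chi^+,\qquad\{\Pi^-,\chi^+\}=U'\chi^- .\tag{B.3}$$

Fix a column $j$ and write $v_k=U_{kj}$. By (B.1) and (B.3), eq. (B.2) is equivalent to the linear condition that

$$H_{ilk}:=\partial_{il}v_k-\delta_{lk}v_i'+\delta_{ik}v_l'\quad\text{is totally antisymmetric.}\tag{B.4}$$

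If $U$ solves (B.4), so does $U'$. The identity for $(\chi_i^+,\chi_k^+,\Pi^-)$ therefore becomes

$$\delta_{ik}\{\Pi^+,\Pi^-\}=\delta_{ik}\,\chi^+\!\cdot U''\chi^--(UU^t)'_{ik}.\tag{B.5}$$

Thus $U$ determines all brackets, for every $N$.

Every term of (2.7) solves (B.4). For $1$ and $X-T$ one has $H=0$. For the quadratic term one finds

$$H_{ilk}=2(T_{il}\delta_{kj}+T_{lk}\delta_{ij}+T_{ki}\delta_{lj}).$$

For $\check T$ one has $H_{ilk}=\partial_{il}\partial_{kj}{\rm Pf}\,T$, which is totally antisymmetric.

### B.2 Necessity of (2.7)

The argument is modelled on the familiar proof that conformal Killing vectors in three or more dimensions are quadratic. Let $N\geq3$, and let $i,k,l$ be distinct, with no summation.

**Step 1.** From $H_{ili}=0$ we get $\partial_{il}v_i=-v_l'$. Hence

$$\partial_{ik}\partial_{il}v_i=-\partial_{ik}v_l'=-H'_{ikl}.$$

The left side is symmetric in $k,l$ and the right side is antisymmetric. So $H'=0$. For arbitrary indices this means

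$$\partial_{mn}v_p'=\delta_{np}v_m''-\delta_{mp}v_n'' .\tag{B.6}$$

**Step 2.** By (B.6),

$$\partial_{kl}\partial_{il}v_k'=0,\qquad \partial_{il}\partial_{kl}v_k'=-\partial_{il}v_l''=-v_i''' .$$

The derivatives commute, so $U'''=0$. The $X$-derivative of (B.6) then shows that $U''$ is constant.

A constant covariant matrix commutes with $so(N)$. For $N\ge3$ it is a multiple of the identity, so $U''=2a_2$. Next, (B.6) shows that $U'-2a_2(X-T)$ is constant. By the same argument it is a scalar $a_1$.

**Step 3.** Subtract the first two terms of (2.7) from $U$. The remainder $Z$ is independent of $X$ and solves (B.4). So $\partial_{il}Z_{kj}$ is totally antisymmetric in $i,l,k$.

Consequently $\partial_{i_1l_1}\cdots\partial_{i_nl_n}Z_{kj}$ changes sign when $k$ is exchanged with any $i_m$ or $l_m$. These transpositions generate all permutations of the $2n+1$ indices. The derivative is thus totally antisymmetric in them, and it vanishes for $2n+1>N$. So $Z$ is a polynomial.

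By covariance, its coefficient of degree $n$ is an $SO(N)$ invariant tensor in $\Lambda^{2n+1}\mathbb R^N\otimes\mathbb R^N$. Such a tensor exists only for $2n+1=1$, where it is $\delta$, and for $2n+1=N-1$, where it is $\epsilon$. Hence $Z=a_0+\kappa\check T$, with $\kappa=0$ for odd $N$.

### B.3 Sufficiency

Define the brackets by (B.3) and the trace of (B.5). If $a_2\neq0$, we may rescale and shift so that $a_2=1$ and $a_1=0$. The case $a_2=0$ then follows by continuity, because the identities are polynomial in the coefficients. So take

$$U=X^2-c-2XT+2T^2+\kappa\check T,\qquad c=\tfrac12{\rm tr}\,T^2-a_0 .$$

The following checks hold for every $N\ge1$.

The mirror map only changes the sign of $\kappa$. The triples $(\chi^+,\chi^+,\chi^+)$ and $(\chi^+,\chi^+,\Pi^+)$ are trivial, as are those with a repeated even coordinate. Up to the mirror map, four types remain.

**Type $(\chi^+,\chi^+,\chi^-)$.** This is (B.4), verified above.

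**Type $(\chi^+,\chi^+,\Pi^-)$.** By (B.5), $(UU^t)'$ must be a multiple of the identity. We have

$$UU^t=(X^2-c+2T^2)^2-(2XT-\kappa\check T)^2 .$$

The Laplace expansion of the Pfaffian gives $T\check T=\check TT=-{\rm Pf}\,T$. Therefore

$$(UU^t)'=4X(X^2-c)-4\kappa\,{\rm Pf}\,T,$$

as required. It follows that

$$\{\Pi^+,\Pi^-\}=-4X(X^2-c)+4\kappa\,{\rm Pf}\,T+2\chi^+\!\cdot\chi^- .\tag{B.7}$$

**Type $(\chi^+,\chi^-,\Pi^+)$.** We need $\{\Pi^+,U_{ij}\}=-\{\chi_i^+,(U'^{\,t}\chi^+)_j\}$. The left side is $-\Pi^+U'_{ij}$. The right side is

$$-\Pi^+U'_{ij}-\sum_k\{\chi_i^+,U'_{kj}\}\chi_k^+ .$$

The sum equals $-\chi^+_i\chi^+_j-\chi^+_j\chi^+_i+\delta_{ij}\,\chi^+\!\cdot\chi^+$, which vanishes.

**Type $(\chi^+,\Pi^+,\Pi^-)$.** We need $\{\chi^+,\{\Pi^+,\Pi^-\}\}=-\{\Pi^+,U'\chi^-\}$. By (B.3) the right side is

$$2\Pi^+\chi^-+4(X^2-T^2)\chi^+ .$$

On the left, the three terms of (B.7) contribute

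$$\big[2(X^2-c)+4X^2-4XT\big]\chi^+,\qquad2\kappa\check T\chi^+,\qquad2\Pi^+\chi^--2U\chi^+ .$$

Their sum equals the right side.

This proves the statement of Section 2.3. For $\kappa=0$ and $a_0=-Y$ it also establishes (2.4).
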